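\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathcal F}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cost}{\operatorname{cost}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{claima}{Claim}

\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{On the stability of Ammann and Penrose tilings\\ under random errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the effect of independent random errors on the classical
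quasiperiodic tilings. In the plane, errors destroy aperiodicity. Consider
Ammann A2 tilings, Penrose tilings, or any other cut-and-project tilings with
polytopal windows, with a local rule of any radius and any positive error
probability. Almost surely there is a configuration that obeys the rule outside
the errors and is arbitrarily close to a periodic one. In dimension three and
higher we prove the opposite for all quadratic cut-and-project tilings: a local
rule that works without errors also works with sparse random errors. We give an
exact criterion for this class, which contains the icosahedral tiling and the
periodic stacks of A2 and Penrose tilings.
\end{abstract}

\section{Introduction}

Let $\psi>0$ satisfy $\psi^4+\psi^2=1$. Take the rectangle
$[0,\psi]\times[0,1]$ and remove its corner $(\psi^3,\psi]\times(\psi^2,1]$.
The remaining hexagon, known as the \emph{Golden Bee}, splits into two smaller
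copies of itself. Ammann marked Golden Bees of two sizes with arrows so that
every tiling of the plane in which the arrows match is
non-periodic~\cite{ammann,GS}. These tilings are called \emph{A2 tilings}.

Durand, Shen and Vereshchagin~\cite{dsv} classified A2 tilings and deduced that
all of them are self-similar. They also found a tiling with one bounded defect
that no finite change can repair. The interest of that example comes from the
following question.
\begin{quote}
\emph{Declare each unit square faulty with a small probability $\eps$,
independently, and enforce the local rule only outside the faulty squares. Must
every tiling still be close to a correct one?}
\end{quote}
If so, the rule is called \emph{stable}. Durand, Romashchenko and
Shen~\cite{drs} proved that a set of Wang tiles is stable if its holes can
always be patched. Using self-referential programs, they built such a set whose
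tilings are all far from periodic. The example of~\cite{dsv} shows that this
method fails for A2, but it does not answer the question: a single defect may
have no effect on densities.

Gayral and Sablik~\cite{gs1} proved that a variant of Robinson's tile set is
stable. Its tilings are non-periodic, but they are arbitrarily close to periodic
configurations. The same authors constructed an unstable variant and showed that
stability is undecidable~\cite{gs2}. To our knowledge, the question has remained
open for A2, for Penrose tilings, and for the other classical tilings obtained
by the cut-and-project method.

We answer it for these tilings. The answer depends on the dimension.
\begin{itemize}
\item \emph{In the plane, no cut-and-project tiling with polytopal windows has
a stable rule} (Theorem~\ref{th-plane}). Errors of any positive probability
allow configurations that are almost periodic, in the sense that they differ
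from a periodic one on a set of arbitrarily small density. Enlarging the radius
of the rule does not help.
\item \emph{In dimension at least three, every local rule that defines a
quadratic cut-and-project tiling is stable} (Theorem~\ref{th-space}). Quadratic
tilings include those with icosahedral symmetry and the periodic stacks of
octagonal, decagonal and dodecagonal tilings. Theorem~\ref{th-crit} gives an
exact criterion for this class.
\end{itemize}
Thus Golden Bees lose their aperiodicity under arbitrarily rare errors, while
prisms over Golden Bees keep it.

Both results have the same cause. A cut-and-project tiling depends on a
continuous parameter, its \emph{phase}. A small change of the phase moves tiles
only along thin sets, traditionally called \emph{worms}. In the plane a worm is
a line, and random errors cut it into finite pieces. We use the cuts to change
the phase slowly from place to place. For a quadratic tiling of space a worm is
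a plane, which sparse errors cannot disconnect. Each worm then conserves one bit
of information about the phase, and together these bits keep the phase almost
constant.

Worms, and linear conditions of the kind appearing in our criterion, are the
main tools of the error-free theory of local rules; see Katz~\cite{katz},
Levitov~\cite{levitov}, Socolar~\cite{socolar}, and B\'edaride and
Fernique~\cite{bf}. For thermal noise, a similar contrast between two and three
dimensions was predicted by physicists on heuristic and numerical
grounds~\cite{kalugin,js,ds}. Mi\c{e}kisz and Taati~\cite{mt} proved that
quasicrystalline Gibbs states exist in dimension four. Thermal noise is a
different model, and we make no claims about it.

Section~\ref{sd} contains the definitions and Section~\ref{sr} the statements.
The theorems are proved in Section~\ref{sp}. The propositions and lemmas are
proved in the Appendix.

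\section{Definitions}\label{sd}

We write $B(x,r)$ for the open Euclidean ball. Densities are computed along the
cubes $[-s,s]^d$.

\begin{definition}
A \emph{pattern} is a set of coloured points of $\R^d$, with colours from a
fixed finite set. It is \emph{periodic} if it has $d$ linearly independent
periods. The \emph{distance} $\dist(Y,Y')$ is the upper density of the set of
$x$ such that $Y$ and $Y'$ do not agree on $B(x,1)$.
\end{definition}

This is a version of the Besicovitch distance. It satisfies the triangle
inequality and is invariant under translations. We regard a tiling as a pattern
by marking a point in each tile; its colour records the shape and orientation of
the tile.

\begin{definition}
A (polytopal cut-and-project) \emph{scheme} consists of the following data:
\begin{itemize}
\item a lattice $\Gamma\subset\R^d\times\R^k$, $k\ge1$, whose elements
$\gamma=(\gamma_\parallel,\gamma_\perp)$ have second components dense in $\R^k$;
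\item for each colour $j$, a vector $a_j\in\R^d$ and a \emph{window}
$W_j\subset\R^k$, which is a non-empty finite union of compact convex polytopes
of dimension $k$.
\end{itemize}
A \emph{facet hyperplane} is a hyperplane that meets some $\partial W_j$ in a
set of dimension $k-1$. Vectors $w\in\R^k$ are called \emph{phases}. A phase is
\emph{regular} if no point $\gamma_\perp+w$ lies on a facet hyperplane. The
pattern with phase $w$ is
$$
X_w=\{(\gamma_\parallel+a_j,\ j)\mid \gamma\in\Gamma,\ \gamma_\perp+w\in W_j\}.
$$
\end{definition}

We will use three standard facts~\cite[Chapter 7]{BG}.
\begin{itemize}
\item[(F1)] For every $\eta>0$ there is $R$ such that, for all $x$, the set
$\{\gamma_\perp\mid\gamma_\parallel\in B(x,R)\}$ is $\eta$-dense in $\R^k$.
\item[(F2)] If $W\subset\R^k$ is bounded and its boundary has measure zero, then
the points $\gamma_\parallel$ with $\gamma_\perp+w\in W$ have density
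$\vol W/\operatorname{covol}\Gamma$. The convergence is uniform in $w$ and over
the translates of large dilates of any fixed polyhedral region.
\item[(F3)] If $w$ is regular, then the part of $X_w$ in any given ball
reappears, up to translation, inside every sufficiently large ball.
\end{itemize}
Density of the $\gamma_\perp$ also implies that
\begin{equation}\label{eq-irr}
\text{no proper subspace spanned by vectors of $\Gamma$ contains }\R^d\times\{0\}.
\end{equation}
Indeed, the image of $\Gamma$ in the quotient by such a subspace would be both
discrete and dense.

\begin{definition}
A scheme is \emph{injective} if the map $\gamma\mapsto\gamma_\parallel$ is
injective.

A \emph{Wang scheme} has $\Gamma=\{(v,\alpha v+m)\mid v\in\Z^2,\ m\in\Z^k\}$ for
a linear map $\alpha$, all $a_j=0$, and at least two windows, whose
$\Z^k$-translates together tile $\R^k$. Its patterns are the colourings
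$v\mapsto P(w+\alpha v)$ of $\Z^2$, where $P$ is a polytopal colouring of the
torus $\R^k/\Z^k$.
\end{definition}

\begin{definition}
Let $K\subset\R$ be a quadratic field with conjugation $u\mapsto u^*$. Let
$k\le d$, and let $\Gamma_0\subset K^k$ be a free abelian group of rank $2k$.
For $\gamma\in\Gamma_0\times\Z^{d-k}\subset\R^d$, let $\gamma^*\in\R^k$ be the
conjugate of its $\Gamma_0$-component. A scheme is \emph{quadratic} if its
lattice consists of the pairs $(\gamma,\gamma^*)$ and the polytopes forming its
windows have vertices in $K^k$.
\end{definition}

A quadratic scheme is injective, and we identify its lattice with
$\Gamma_0\times\Z^{d-k}$. Its facet hyperplanes have equations $n^*\cdot z=b^*$,
where $n\in K^k\subset\R^d$ and $b\in K$. We fix one vector $n$, with
$|n|\ge1$, for each class of parallel facet hyperplanes, and denote the set of
these vectors by $\FF$. Since windows are bounded, the vectors $n^*$ span $\R^k$.

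\begin{definition}
A pattern $Y$ is \emph{$r$-legal at $x$} if it agrees on $B(x,r)$ with a
translate of some $X_w$, where $w$ is regular. It is \emph{perfect} if it is
$r$-legal at $x$ for all $r$ and $x$.

A scheme \emph{has local rules of radius $r$} if for every $R$ there is $R'$
such that $r$-legality at all points of $B(x,R')$ implies $R$-legality at $x$.
\end{definition}

Every matching rule obeyed by the perfect patterns follows from $r$-legality for
some $r$. Suppose that such a rule allows only finitely many ways to join two
tiles, and that all its tilings of $\R^d$ are perfect. By compactness, obeying
the rule on a large enough ball then implies $R$-legality at its centre. In
particular, the scheme has local rules.

\begin{definition}
The \emph{noise} $N$ of level $\eps$ is the union of a random set of cells of
the unit grid, each chosen independently with probability $\eps$. An
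\emph{$(r,N)$-pattern} is a pattern that is $r$-legal at every point outside $N$.
Consider the statement
\begin{quote}
\emph{almost surely, every $(r,N)$-pattern is within distance $\delta$ of a
perfect pattern.}
\end{quote}
A scheme is \emph{stable at radius $r$} if for every $\delta>0$ the statement
holds for some $\eps>0$. It is \emph{weakly stable} if for every $\delta>0$ the
statement holds for some $r$ and some $\eps>0$.
\end{definition}

Our proofs do not depend on the shape of the cells, so we freely make linear
changes of coordinates in $\R^d$. Nor does it matter how far from a faulty cell
the rule is waived. In the negative result all violations can be placed deep
inside $N$, by increasing $r$. In the positive result the rule is used only far
from $N$.

\section{Results}\label{sr}

\subsection{Tilings given by schemes}

We fix the size of A2 tiles and the direction of the longest side of the large
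tile. By~\cite{dsv}, this direction is the same throughout an A2 tiling.

\begin{proposition}\label{p-a2}
After a linear change of coordinates, A2 tilings of the plane are exactly the
perfect patterns of a quadratic scheme with $d=k=2$ and triangular windows. This
scheme has local rules.
\end{proposition}

Descriptions of this kind, obtained by conjugating a substitution, are well
known; see~\cite{frettloh}. We include a proof, which uses the self-similarity
theorem of~\cite{dsv}.

\begin{example}
The vertex sets of Penrose tilings, of Ammann--Beenker tilings, and of the
icosahedral tilings by two rhombohedra are given by quadratic schemes~\cite{BG}.
The tilings by Ammann's 16 Wang tiles are given by a Wang scheme~\cite{labbe2}.
So is a minimal family of tilings by the 11 Jeandel--Rao tiles~\cite{labbe1}.
\end{example}

In the absence of errors, all these patterns are uniformly far from periodic.

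\begin{proposition}\label{p-far}
For every injective scheme and every Wang scheme there is $c>0$ such that
$\dist(X,Z)\ge c$ for all perfect $X$ and all periodic $Z$.
\end{proposition}

\subsection{Instability in the plane}

\begin{theorem}\label{th-plane}
Consider any scheme with $d=2$. For all $r,\eps,\delta>0$ there is a periodic
pattern $Z$ such that, almost surely, some $(r,N)$-pattern $Y$ satisfies
$\dist(Y,Z)\le\delta$.
\end{theorem}

The theorem needs no arithmetic assumption on $\Gamma$ and no restriction on $k$.

\begin{corollary}\label{c-plane}
No planar injective scheme and no Wang scheme is weakly stable. In particular,
there is $c>0$ with the following property. For every $\eps>0$, almost surely
some arrangement of Golden Bees is a correct A2 tiling outside $N$ and is at
distance at least $c$ from every A2 tiling of the plane. The same holds for
Penrose tiles and for Ammann's 16 Wang tiles.
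\end{corollary}
\begin{proof}
Apply Theorem~\ref{th-plane} with $\delta$ equal to half the constant of
Proposition~\ref{p-far}, and use the triangle inequality. For A2, use
Proposition~\ref{p-a2} and take $r$ large enough to imply the matching rule.
\end{proof}

\begin{remark}
Wang tile sets whose holes can be patched, called \emph{robust} in~\cite{drs},
are stable~\cite{drs}. Hence no tile set that defines a Wang scheme is robust.
For this whole class we thus get the analogue of the non-robustness of A2 proved
in~\cite{dsv}.
\end{remark}

\subsection{Stability in space}

\begin{definition}
A quadratic scheme is \emph{rigid} if the only linear map $G\colon\R^d\to\R^k$
satisfying
\begin{equation}\label{eq-G}
n^*\cdot Gv=0\qquad\text{whenever } n\in\FF \text{ and } n\cdot v=0
\end{equation}
is $G=0$.
\end{definition}

Condition~\eqref{eq-G} says that $G^Tn^*=\kappa_n n$ for some real numbers
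$\kappa_n$. It is a finite system of linear equations over $K$. As in the work of
Levitov~\cite{levitov}, rigidity is necessary even without errors.

\begin{proposition}\label{p-tilt}
If a quadratic scheme is not rigid, then there is $c>0$ such that, for every $r$,
some pattern is $r$-legal everywhere and is at distance at least $c$ from every
perfect pattern.
\end{proposition}

\begin{theorem}\label{th-crit}
A quadratic scheme is weakly stable if and only if it is rigid and $d\ge3$.
\end{theorem}

\begin{theorem}\label{th-space}
If a quadratic scheme with $d\ge3$ has local rules of radius $r$, then it is
stable at radius $r$.
\end{theorem}

By Proposition~\ref{p-far}, in Theorem~\ref{th-space} all $(r,N)$-patterns remain
uniformly far from periodic patterns when $\eps$ is small.

\begin{corollary}\label{c-space}
(a) Tile $\R^3$ by prisms of height one over Golden Bees. Require that each layer
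obey Ammann's rule and that each prism have an identical prism directly above it.
This rule is stable.

(b) The scheme of the icosahedral tiling by rhombohedra is weakly stable, and
every local rule defining it is stable.
\end{corollary}

Local rules for the icosahedral tiling are given in~\cite{katz,levitov}.

\begin{proof}
(a) Multiply the lattice of Proposition~\ref{p-a2} by $\Z$. We get a quadratic
scheme with $d=3$, $k=2$, whose perfect patterns are the tilings obeying the
rule. Apply Theorem~\ref{th-space}. Its proof uses only $R$-legality far from
$N$, so it applies to the matching rule itself.

(b) The second assertion is Theorem~\ref{th-space}. For the first we check
rigidity. The window is a rhombic triacontahedron, and $\FF$ consists of the 15
twofold axes of the icosahedron. In the usual coordinates these include the
coordinate axes, $(1,\tau^2,\tau)$ and $(\tau,1,\tau^2)$, where
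$\tau=(1+\sqrt5)/2$. The coordinate axes force
$G^T=\operatorname{diag}(g_1,g_2,g_3)$. Put $q=\tau/\tau^*=-\tau^2$. The fourth
vector gives $g_2=g_1q^2$ and $g_3=g_1q$, and the fifth gives $g_1=g_2q$. As
$q^3\ne1$, we get $G=0$.
\end{proof}

\begin{remark}
Our results leave open the case of non-quadratic schemes with $d\ge3$. They also
do not cover windows with fractal boundary, such as those of the hat
tilings~\cite{hat}. Some hypothesis is necessary in Theorem~\ref{th-plane},
because the planar tile set of~\cite{drs} is stable and far from periodic.
\end{remark}

\section{Proofs of theorems}\label{sp}

The proofs depend on each other as follows.\\
Lemmas~\ref{l-strips} and~\ref{l-phi} $\Rightarrow$ Theorem~\ref{th-plane}.\\
Lemmas~\ref{l-worm}, \ref{l-noise}, \ref{l-hyers} and Proposition~\ref{p-tilt}
$\Rightarrow$ Theorem~\ref{th-space}.\\
The same statements, Theorem~\ref{th-plane} and Proposition~\ref{p-far}
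$\Rightarrow$ Theorem~\ref{th-crit}.

\subsection{The proof of Theorem~\ref{th-plane}}

We divide the plane into large blocks, give them slightly different phases, and
glue the corresponding perfect patterns. The first lemma says that close phases
give patterns that differ only along a bounded number of strips.

\begin{lemma}\label{l-strips}
For every scheme with $d=2$ there are $m$, $\rho_0$ and a finite set $\Theta$ of
directions with the following property. For every $R$ there is $\eta>0$ such
that, for all $x$ and $w$, the points $\gamma_\parallel+a_j\in B(x,R)$ for which
$\gamma_\perp+w$ is within $\eta$ of $\partial W_j$ are covered by $m$ strips of
width $\rho_0$ with directions in $\Theta$.
\end{lemma}

The noise leaves arbitrarily large regions untouched, and there we cannot glue.
The second lemma lets us keep the phase constant on such regions. Suppose that
each site $z\in\Z^2$ is declared \emph{good} or \emph{bad} by a
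translation-invariant rule applied to independent identically distributed
variables. Suppose also that sites at $\ell^\infty$-distance at least 6 use
disjoint sets of variables.

\begin{lemma}\label{l-phi}
For every $\delta>0$ there is $p>0$ such that, if sites are bad with probability
at most $p$, then almost surely there is a map $\varphi\colon\Z^2\to\Z^2$ with the
following properties:
\begin{itemize}
\item[(a)] $|\varphi(z)-\varphi(z')|\le12$ whenever $|z-z'|_\infty\le2$;
\item[(b)] $\varphi(z')=\varphi(z)$ whenever $z$ is bad and $|z-z'|_\infty\le2$;
\item[(c)] the set of $z$ with $\varphi(z)\ne z$ has density at most $\delta$.
\end{itemize}
\end{lemma}

\paragraph{Good blocks.}
Take $m,\rho_0,\Theta$ from Lemma~\ref{l-strips}, and put $\rho=\rho_0+8r$ and
$\rho_1=m\rho+5r$. Let $L$ be a large integer and let $\ell=L/(8(m^2+1))$. In
this proof, constants may depend on the scheme, $r$ and $\eps$, but not on $L$.

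The \emph{blocks} are the squares $B_z=Lz+[0,L)^2$, $z\in\Z^2$. Call $z$
\emph{good} if every segment of length $\ell$ that has direction in $\Theta$ and
lies within distance $L$ of $B_z$ contains a point $p$ with
$B(p,\rho_1)\subset N$.

Every such segment is within distance 1 of a parallel segment starting at an
integer point, and there are $O(L^2)$ of the latter. Each of them contains at
least $c_1L$ points $p$ for which the events $B(p,\rho_1+1)\subset N$ are
independent. The probabilities of these events are bounded below by a positive
constant. Hence $z$ is bad with probability $O(L^2e^{-c_2L})$, where $c_2>0$.

For large $L$, goodness of $z$ depends only on cells within distance $2L$ of
$B_z$. So Lemma~\ref{l-phi} applies, and we take a map $\varphi$ with $\delta/2$
in item~(c).

\paragraph{The phases.}
Let $\eta$ be given by Lemma~\ref{l-strips} for $R=4L$. Planes spanned by two
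vectors of $\Gamma$ are dense among all planes in $\R^2\times\R^k$. So we can
choose a linear map $G\colon\R^2\to\R^k$ with $12L\|G\|\le\eta$ such that two
independent vectors of $\Gamma$ satisfy $\gamma_\perp+G\gamma_\parallel=0$. Choose
$w^0$ such that all phases $w^0+LGu$, $u\in\Z^2$, are regular. The pattern
$$
Z=\{(\gamma_\parallel+a_j,\ j)\mid \gamma_\perp+G\gamma_\parallel+w^0\in W_j\}
$$
is periodic and does not depend on the noise. Assign to the block $B_z$ the phase
$$
w_z=w^0+LG\varphi(z).
$$
Let $S_z$ be the union of the $m$ strips that Lemma~\ref{l-strips} gives for the
centre of $B_z$ and the phase $w_z$. Let $D_z$ be the set of points within distance
$2L$ of $B_z$ at which the patterns $X_{w_{z'}}$, $|z'-z|_\infty\le2$, do not all
agree. By item~(a), these phases are within $\eta$ of $w_z$, so $D_z\subset S_z$.
By item~(b), $D_z$ is empty if $z$ is bad.

\paragraph{Gluing.}
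Let $D'_z$ consist of those $p\in D_z$ for which $B(p,r)\not\subset N$. Call a
point of $D'_z$ \emph{attached} if it can be reached from a point of $D'_z$ at
distance at most $2r$ from $B_z$, by steps of length at most $4r$ inside $D'_z$.

\begin{claim}\label{cl1}
If $L$ is large, all attached points are within distance $L/2$ of $B_z$.
\end{claim}
\begin{proof}
We may assume that $z$ is good. Suppose that a chain of attached points goes
further than $L/2$, and join its consecutive points by segments. The resulting
path lies in the $m$ strips of $S_z$ widened to width $\rho$.

Two non-parallel widened strips intersect in a parallelogram of bounded diameter,
and there are at most $m^2$ such parallelograms. The distance to $B_z$ takes all
values in $[2r,L/2]$ along the path. On the parallelograms it takes values in at
most $m^2$ intervals of bounded length. Hence, for large $L$, some subpath of
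diameter at least $2\ell$ avoids all the parallelograms and stays within $L/2$ of
$B_z$.

Being connected, this subpath lies in a connected union of parallel widened strips.
That union is a strip of width at most $m\rho$. The projection of the subpath to its
central line is a segment of length at least $2\ell-m\rho\ge\ell$, lying within
distance $L$ of $B_z$. As $z$ is good, this segment contains a point $p$ with
$B(p,\rho_1)\subset N$. Some point $p'$ of the chain is within $m\rho+4r$ of $p$.
Then $B(p',r)\subset N$, contrary to $p'\in D'_z$.
\end{proof}

Let $U_z$ be the union of $B_z$ and the balls $B(p,2r)$ around all attached points
$p$. By Claim~\ref{cl1}, $U_z$ lies within distance $L/2+2r$ of $B_z$. Thus the sets
$U_z$ form a locally finite cover of the plane. Define $Y$ as follows: at each point,
$Y$ agrees with $X_{w_z}$, where $z$ is the lexicographically first index such that
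$U_z$ contains the point.

\begin{claim}\label{cl2}
The pattern $Y$ is $r$-legal at every $x\notin N$.
\end{claim}
\begin{proof}
If every $U_z$ either contains $B(x,r)$ or misses it, then $Y$ agrees on this ball
with a single $X_{w_z}$. So assume that some $U_z$ meets the ball without containing
it.

We show that the ball misses $D_z$. Suppose that $p\in D_z\cap B(x,r)$. Then
$p\in D'_z$, because $x\in B(p,r)$ and $x\notin N$. If $p$ is attached, then
$B(x,r)\subset B(p,2r)\subset U_z$. If it is not, then $p$ is further than $2r$ from
$B_z$ and further than $4r$ from every attached point, so $B(p,2r)$ misses $U_z$. Both
cases contradict the choice of $z$.

If $U_{z'}$ also meets $B(x,r)$, then $B_z$ and $B_{z'}$ are at distance at most
$L+6r<2L$, so $|z'-z|_\infty\le2$. As the ball misses $D_z$, all patterns used by $Y$
on it agree there with $X_{w_z}$.
\end{proof}

\paragraph{The distance to $Z$.}
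Let $\varphi(z)=z$, and consider the points within distance 1 of $B_z$. At these
points $Y$ uses phases $w_{z'}$ with $|z'-z|_\infty\le2$, while $Z$ uses the phases
$$
w^0+G\gamma_\parallel=w_z+G(\gamma_\parallel-Lz).
$$
For large $L$ all these phases are within $\eta$ of $w_z$. So $Y$ and $Z$ agree there
outside $S_z$. The points of $B_z$ within distance 1 of $S_z$ have total area $O(L)$.
Therefore $\dist(Y,Z)\le\delta/2+O(1/L)$, which is at most $\delta$ for large $L$.
Theorem~\ref{th-plane} is proved.

\subsection{The proof of Theorems~\ref{th-crit} and~\ref{th-space}}

In this subsection the scheme is quadratic, and constants in $O(\cdot)$ depend only on
the scheme. We need three lemmas. The first one is the conservation law carried by
worms.

\begin{lemma}\label{l-worm}
For every $\delta>0$ there is $R$ such that the following holds for regular phases.
\begin{itemize}
\item[(a)] If $X_w$ and $X_{w'}$ agree on a ball of radius $R$, then $|w-w'|\le\delta$.
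\item[(b)] Let $n\in\FF$ and $n\cdot x_0=\dots=n\cdot x_q$. If $X_{w_i}$ and
$X_{w_{i+1}}$ agree on $B(x_i,R)$ for all $i<q$, then
$|n^*\cdot(w_0-w_q)|\le\delta$.
\end{itemize}
\end{lemma}

The second lemma lists all the properties of the noise that we use.

\begin{lemma}\label{l-noise}
Let $d\ge3$, $R'>0$ and $\delta>0$. If $\eps$ is small enough, then almost surely there
is a set $\Omega\subset\R^d$ such that:
\begin{itemize}
\item[(a)] the complement of $\Omega$ has density at most $\delta$;
\item[(b)] in every two-dimensional affine plane, any two points of $\Omega$ are joined
by a path all of whose points are further than $R'$ from $N$;
\item[(c)] for all $n\in\FF$, $s\in\R$ and $u_1,\dots,u_{2^d}\in\R^d$, there is $x$ with
$n\cdot x=s$ such that all points $x+u_i$ belong to $\Omega$.
\end{itemize}
\end{lemma}

The third lemma is a variant of a theorem of Hyers~\cite{hyers}. We write
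$\nabla_hf(s)=f(s+h)-f(s)$.

\begin{lemma}\label{l-hyers}
Let $f\colon\R\to\R$ be such that $\nabla_hf(s)$ is bounded for $s\in\R$, $|h|\le1$. Let
$m\ge2$, and assume that $|\nabla_{h_1}\cdots\nabla_{h_m}f(s)|\le\eta$ for all
$s,h_1,\dots,h_m$. Then there is $\kappa$ such that $|f(s)-f(0)-\kappa s|\le\eta$ for all
$s$.
\end{lemma}

\begin{claima}
Let the scheme be rigid and $d\ge3$. For every small $\delta>0$ there is $R$ such that,
for every $R'>0$ and all small enough $\eps$, the following holds almost surely. Every
pattern that is $(R+1)$-legal at all points further than $R'$ from $N$ is within distance
$O(\delta)$ of a perfect pattern.
\end{claima}

The Claim implies both theorems. If the scheme has local rules of radius $r$, then it is
rigid by Proposition~\ref{p-tilt}. Moreover, for a suitable $R'$ every $(r,N)$-pattern
satisfies the hypothesis of the Claim. This gives Theorem~\ref{th-space}.

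Taking $r=R+1$ gives the `if' part of Theorem~\ref{th-crit}. For the `only if' part,
rigidity is necessary by Proposition~\ref{p-tilt}, and $d=2$ is excluded by
Corollary~\ref{c-plane}. For $d=1$ condition~\eqref{eq-G} is vacuous, so the scheme is not
rigid.

\begin{proof}[Proof of the Claim]
Take $R$ from Lemma~\ref{l-worm}. Using (F1), enlarge it so that every ball of radius $R$
contains a point of every $X_w$. Take $\Omega$ from Lemma~\ref{l-noise}, and let $Y$ be a
pattern as in the Claim.

\emph{Step 1: the local phase.}
By Lemma~\ref{l-noise}(b), $\Omega$ lies in one connected component $\Omega_1$ of the set of
points further than $R'$ from $N$. For each $x\in\Omega_1$ choose a vector $t(x)$ and a
regular phase $w(x)$ such that $Y$ agrees with $X_{w(x)}+t(x)$ on $B(x,R+1)$.

If $|x-x'|\le1$, then the two chosen patterns share a coloured point, so
$t(x)-t(x')\in\Gamma$. Hence all $t(x)$ are congruent modulo $\Gamma$. Since
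$X_w+\gamma=X_{w-\gamma^*}$, we may assume that $t(x)=t$ is constant. By
Lemma~\ref{l-worm}(a),
\begin{equation}\label{eq-lip}
|w(x)-w(x')|\le\delta\qquad\text{if } x,x'\in\Omega_1,\ |x-x'|\le1.
\end{equation}

\emph{Step 2: conservation along hyperplanes.}
Let $n\in\FF$, and let $x,x'\in\Omega$ satisfy $n\cdot x=n\cdot x'$. As $d\ge3$, the
hyperplane through $x$ and $x'$ orthogonal to $n$ contains a two-dimensional plane through
both points. By Lemma~\ref{l-noise}(b), we can go from $x$ to $x'$ inside this plane and
inside $\Omega_1$, by steps of length at most 1. Lemma~\ref{l-worm}(b) gives
$|n^*\cdot(w(x)-w(x'))|\le\delta$.

By Lemma~\ref{l-noise}(c), every hyperplane $n\cdot x=s$ meets $\Omega$. So there are
functions $f_n\colon\R\to\R$ such that
\begin{equation}\label{eq-f}
|n^*\cdot w(x)-f_n(n\cdot x)|\le\delta\qquad\text{for all } x\in\Omega,\ n\in\FF.
\end{equation}
For any $s$ and $|h|\le1$, Lemma~\ref{l-noise}(c) provides $x$ with $n\cdot x=s$ such that
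both $x$ and $x+hn/|n|^2$ are in $\Omega$. Hence $\nabla_hf_n(s)=O(\delta)$,
by~\eqref{eq-lip} and~\eqref{eq-f}.

\emph{Step 3: the functions $f_n$ are almost affine.}
Fix $n_0\in\FF$. The vector $n_0^*$ lies in the span of the other vectors $n^*$. Otherwise
there would be $e\ne0$ orthogonal to all the others, and $Gx=(n_0\cdot x)e$ would
satisfy~\eqref{eq-G}. Write
$$
n_0^*=\lambda_1n_1^*+\dots+\lambda_mn_m^*,\qquad n_i\in\FF\setminus\{n_0\},\quad m\le k.
$$
Here $m\ge2$, as no two vectors of $\FF$ are parallel. By~\eqref{eq-f},
\begin{equation}\label{eq-rel}
f_{n_0}(n_0\cdot x)=\sum_{i=1}^m\lambda_if_{n_i}(n_i\cdot x)+O(\delta)
\qquad\text{for } x\in\Omega.
\end{equation}

Given $s,h_1,\dots,h_m$, choose vectors $v_i$ with $n_i\cdot v_i=0$ and
$n_0\cdot v_i=h_i$. By Lemma~\ref{l-noise}(c), there is $x$ with $n_0\cdot x=s$ such that
all the points $x+\sum_{i\in I}v_i$, $I\subset\{1,\dots,m\}$, lie in $\Omega$. Take the
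alternating sum of~\eqref{eq-rel} over these points. The terms with $f_{n_i}$, $i\ge1$,
cancel in pairs, because adding $v_i$ does not change $n_i\cdot x$. What remains is
$$
\nabla_{h_1}\cdots\nabla_{h_m}f_{n_0}(s)=O(\delta).
$$
By Lemma~\ref{l-hyers} and~\eqref{eq-f}, for every $n\in\FF$ there is $\kappa_n$ such that
\begin{equation}\label{eq-aff}
n^*\cdot w(x)=\kappa_n\,n\cdot x+f_n(0)+O(\delta)\qquad\text{for } x\in\Omega.
\end{equation}

\emph{Step 4: the phase is almost constant.}
Apply~\eqref{eq-aff} to $k$ vectors $n$ whose conjugates form a basis of $\R^k$. We obtain a
linear map $G$ and a vector $w^0$ such that $w(x)=Gx+w^0+O(\delta)$ on $\Omega$. We may take
$w^0$ regular.

For every $n\in\FF$, the linear function $n^*\cdot Gx-\kappa_n\,n\cdot x$ is now bounded on
$\Omega$. Since $\Omega$ has positive density, this function is zero. Thus $G$
satisfies~\eqref{eq-G}, and $G=0$ by rigidity.

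So $w(x)=w^0+O(\delta)$ on $\Omega$. For $x\in\Omega$, the patterns $Y$ and $X_{w^0}+t$ can
therefore differ on $B(x,1)$ only at points $\gamma+a_j+t$ with $\gamma^*+w^0$ within
$O(\delta)$ of $\partial W_j$. These points have density $O(\delta)$ by (F2). The complement
of $\Omega$ has density at most $\delta$. Hence $\dist(Y,X_{w^0}+t)=O(\delta)$.
\end{proof}

\appendix

\section{Appendix}

\subsection{The proof of Proposition~\ref{p-a2}}

Put $g=\psi^2$, $\tau=1/g$ and $\mathcal O=\Z[g]$. Then $g^2=1-g$ and $g^*=-\tau$. Divide the
first coordinate by $\psi$. The Golden Bee becomes $Q=[0,1]^2\setminus(g,1]^2$, and its two
parts become $f_1(Q)$ and $f_2(Q)$, where
$$
f_1(x,y)=(1-y,\ gx),\qquad f_2(x,y)=(gx,\ 1-gy).
$$
Let $M$ be the linear part of $f_1$, and let $E$ denote any of the four matrices
$\operatorname{diag}(\pm1,\pm1)$. As $M^2=-gI$, the linear part of $f_2$ has the form $EM^2$.
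Large tiles are translates of the sets $EQ$, and small tiles are translates of the sets $EMQ$.

\emph{The lattice.} Let
$$
\Gamma=\{(x,y)\in\mathcal O^2\mid y\equiv g^2x \bmod 2\},\qquad \Xi=\Gamma+(0,g).
$$
Using $g^3\equiv1$ and $g^2\equiv1+g$ modulo 2, one checks that $M$ and all $E$ preserve
$\Gamma$, and that $f_1$ and $f_2$ preserve $\Xi$. The group $\Gamma$ has index 4 in
$\mathcal O^2$. So the lattice of pairs $(\gamma,\gamma^*)$ has covolume
$4\cdot(\sqrt5)^2=20$.

A \emph{placement of level $i\in\Z$} is an affine map that has linear part $EM^i$ and preserves
$\Xi$. For a fixed linear part, the translation parts form a coset of $\Gamma$. If $A$ is a
placement of level $i$, then $Af_1$ and $Af_2$ are placements of levels $i+1$ and $i+2$.

\emph{The windows.} For an affine map $A$ over $K=\mathbb Q(g)$, let $A^*$ be the map with
conjugate coefficients. The maps $h_i=(f_i^*)^{-1}$ are
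$$
h_1(x,y)=(-gy,\ 1-x),\qquad h_2(x,y)=(-gx,\ gy-g).
$$
Let $\Delta$ be the triangle with vertices $P_1=(0,-\tau)$, $P_2=(1,1)$, $P_3=(-\tau,\tau^2)$.
Its area is $\tau^3$, and the point $P_0=(-g,0)$ lies on its side $P_1P_3$. The map $h_1$ sends
$P_1,P_2,P_3$ to $P_2,P_0,P_3$, and $h_2$ sends them to $P_1,P_0,P_2$. Thus
$\Delta=h_1(\Delta)\cup h_2(\Delta)$.

Given $w$, call a placement $A$ \emph{active} if $(A^*)^{-1}(-w)\in\Delta$. Let $X_w$ consist of
the following tiles $A(Q)$:
\begin{itemize}
\item the large tiles, for which $A$ is active and has level 0;
\item the small tiles, for which $A$ has level 1 and $(A^*)^{-1}(-w)\in h_2(\Delta)$.
\end{itemize}
Mark the point $A(0)$ in each tile. We obtain a quadratic scheme with four triangular windows of
area $\tau^3$ and four of area $|\det M^*|\,g^2\tau^3=\tau^2$. Large and small tiles have areas
$1-g^4$ and $g(1-g^4)$. By (F2), the total area of the tiles of $X_w$ per unit area of the plane is
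\begin{equation}\label{eq-area}
\tfrac4{20}(1-g^4)(\tau^3+g\tau^2)=\tfrac15(\tau+g)^2=1.
\end{equation}

\emph{The patterns are tilings.} Let $w$ be regular. If $A$ is active, then so are $Af_1$ and
$Af_2$, and $((Af_2)^*)^{-1}(-w)\in h_2(\Delta)$. Start with an active placement $A$ of level $-i$,
and keep splitting all pieces of negative level. We obtain the supertile of level $i$ in the sense
of~\cite{dsv}, which tiles $A(Q)$. Its pieces of level 1 all arise through $f_2$, so all its tiles
belong to $X_w$. Since $\Gamma^*$ is dense, active placements exist for every linear part. Hence
$X_w$ contains a translate of every supertile.

If two tiles of $X_w$ overlapped, then by (F3) a positive fraction of a large supertile would be
covered twice, contradicting~\eqref{eq-area}. So $X_w$ coincides with each of these supertiles on
the region that it tiles. By (F3) again, every bounded part of $X_w$ reappears inside a supertile.

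Supertiles obey Ammann's rule~\cite[Proposition 1]{dsv}, so all perfect patterns are A2 tilings.
Conversely, by~\cite[Theorem 4]{dsv}, every finite part of an A2 tiling of the plane is contained in
a supertile, and hence in a translate of $X_w$. So all A2 tilings are perfect. Local rules exist by
compactness, as explained in Section~\ref{sd}.

\subsection{The proof of Proposition~\ref{p-far}}

Let $\Lambda$ be a lattice of periods of $Z$. For $t\in\Lambda$ we have
$\dist(X,X+t)\le2\dist(X,Z)$. So it suffices to find $t\in\Lambda$ for which $\dist(X,X+t)$ is bounded
below by a positive constant depending only on the scheme.

By (F1), all perfect patterns meet every ball of some fixed radius. Hence it is enough that $X$ and
$X+t$ share no coloured point. Two points of colour $j$ in $X$ differ by some $\gamma_\parallel$ with
$\gamma_\perp\in W_j-W_j$. So we are done unless every $t\in\Lambda$ has the form $\gamma_\parallel$.

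Assume that this is so and that the scheme is injective. Then $t\mapsto\gamma_\perp$ is a homomorphism
on $\Lambda$. It is non-zero by~\eqref{eq-irr}, hence unbounded. So we can choose $t$ with
$\gamma_\perp$ outside all the sets $W_j-W_j$.

For a Wang scheme, $\Lambda$ has finite index in $\Z^2$. The closure of $\alpha\Lambda$ has finite index
in the torus, so it is the whole torus. Let $\mu(\theta)$ be the measure of
$\{z\mid P(z)\ne P(z+\theta)\}$. The function $\mu$ is continuous and not identically zero. By (F2),
$X$ and $X+t$ differ at a fraction $\mu(\alpha t)$ of the sites. Choose $t\in\Lambda$ with
$\mu(\alpha t)\ge\frac12\max\mu$.

\subsection{The proof of Proposition~\ref{p-tilt}}

Let $G\ne0$ satisfy $G^Tn^*=\kappa_nn$ for $n\in\FF$. We will replace $G$ by a small multiple, depending
on $r$. Choose $r'\ge r+\max|a_j|$ so large that (F1) holds with $\eta=1$ and $R=r'$. In this proof,
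constants may depend on $r'$.

For $\gamma\in\Gamma$ and a facet hyperplane $H=\{z\mid n^*\cdot z=b^*\}$, put $u=n\cdot\gamma-b\in K$.
The side of $H$ that contains $\gamma^*+w$ is given by the sign of $u^*+n^*\cdot w$. Define the
\emph{tilted sign}
$$
\sigma(\gamma,H)=\operatorname{sign}(u^*+\kappa_nu+n^*\cdot w^0),
$$
where $w^0$ is chosen so that none of these numbers is zero.

\begin{claima}
If $G$ is small, then for every $x$ there is a regular phase $w$ such that
$\operatorname{sign}(u^*+n^*\cdot w)=\sigma(\gamma,H)$ for all $H$ and all $\gamma\in B(x,r')$.
\end{claima}
\begin{proof}
For each $n$, the numbers $u^*$ involved form a discrete set, and $\sigma$ is the sign of $u^*$ when
$|u^*|$ is large. So the conditions reduce to finitely many strict inequalities
$\sigma_i(u_i^*+n_i^*\cdot w)>0$. If they have a solution, they have a regular one.

Suppose that they have none. By Farkas' lemma, there is a non-empty subfamily of the inequalities, and
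there are numbers $\lambda_i$ of signs $\sigma_i$, such that
$$
\sum\lambda_in_i^*=0,\qquad\sum\lambda_iu_i^*\le0.
$$
We may assume that these $n_i^*$ form a minimal dependent family; it may consist of two equal vectors.
There are finitely many such families, and each has a unique linear relation up to a factor. So we may
take the $\lambda_i$ from a fixed finite subset of $K$.

Put $U=\sum\lambda_i^*u_i$, so that $U^*\le0$. Conjugation gives $\sum\lambda_i^*n_i=0$. As all
$\gamma_i$ lie in $B(x,r')$, it follows that $U=O(1)$. Next,
$\sum\lambda_i\kappa_{n_i}n_i=G^T\sum\lambda_in_i^*=0$. The relation between the $n_i$ is also unique up
to a factor, so $\lambda_i\kappa_{n_i}=\theta\lambda_i^*$ for some $\theta=O(\|G\|)$. By the definition of
the tilted signs,
$$
0<\sum\lambda_i(u_i^*+\kappa_{n_i}u_i+n_i^*\cdot w^0)=U^*+\theta U.
$$
Thus $U\ne0$, $U=O(1)$ and $U^*=O(\|G\|)$. But $U$ lies in a fixed finitely generated subgroup of $K$, and
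the pairs $(U,U^*)$ for this subgroup form a discrete subset of $\R^2$. For small $G$ this is a
contradiction.
\end{proof}

Whether $\gamma^*+w$ belongs to $W_j$ is determined by its sides with respect to the facet hyperplanes.
Define $Y$ by using the tilted signs in place of these sides. By the Claim, $Y$ is well defined and is
$r$-legal everywhere.

For $\gamma\in B(x,r')$ we have $\kappa_nu=n^*\cdot Gx+O(1)$. The numbers $u^*$ for these $\gamma$ have
bounded gaps. Hence the phase in the Claim satisfies $w=w^0+Gx+O(1)$, since otherwise one of the signs
would be wrong. So every point $\gamma+a_j$ of $Y$ has $\gamma^*+G\gamma=O(1)$.

Let $X$ be perfect. On the points of colour $j$ common to $X$ and $Y$, the vector $\gamma^*$ is bounded, and
therefore so is $G\gamma$. As $G\ne0$, these points lie within a bounded distance of a hyperplane and have
density zero. Since $X$ meets every ball of a fixed radius, $\dist(X,Y)$ is at least a positive constant
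depending only on the scheme.

\subsection{The proof of Lemma~\ref{l-strips}}

Fix a colour $j$ and a facet hyperplane $H$. It suffices to cover by one strip those points for which
$\gamma_\perp+w$ is within $\eta$ of $H\cap\partial W_j$. Let $H_0$ be the linear hyperplane parallel to $H$.
Let $V$ be the real span of the lattice vectors with $\gamma_\perp\in H_0$. This is a proper subspace of
$\R^2\times\R^k$. By~\eqref{eq-irr}, $V_0=V\cap(\R^2\times\{0\})$ has dimension at most 1.

Let $\eta\le1$, and let $\beta$ be the difference of two lattice vectors giving points of the kind considered.
Then
$$
|\beta_\parallel|\le2R,\qquad|\beta_\perp|\le\operatorname{diam}W_j+2,
$$
and $\beta_\perp$ is within $2\eta$ of $H_0$. Only finitely many lattice vectors satisfy the two inequalities.
So, if $\eta$ is small enough in terms of $R$, we have $\beta_\perp\in H_0$ and $\beta\in V$.

The subspace $V_0$ is the kernel of the projection $V\to\R^k$. Hence the bound on $\beta_\perp$ puts $\beta$
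within a constant distance of $V_0$, and the constant does not depend on $R$. All our points therefore lie in
one strip of constant width, parallel to a fixed line containing $V_0$.

\subsection{The proof of Lemma~\ref{l-phi}}

Call an edge of $\Z^2$ \emph{free} if both its ends are within $\ell^\infty$-distance 2 of the same bad site.
Let $\cost(u,z)$ be the least number of non-free edges on a path from $u$ to $z$. For $i=1,2$, put
$$
\varphi_i(z)=\inf_{u\in\Z^2}\bigl(u_i+2\cost(u,z)\bigr)\le z_i.
$$
If a term of this infimum is less than $z_i$, then there is a self-avoiding path from $z$ to $u$ on which more
than half of the edges are free.

We count such paths in the usual way of first-passage percolation. An edge is free with probability at most
$25p$. Any set of more than $q/2$ edges contains at least $cq$ edges whose states are independent, where $c>0$
is an absolute constant. So the expected number of such paths starting at $z$ is at most
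$$
\sum_{q\ge1}4^q2^q(25p)^{cq},
$$
which is less than $\delta$ for small $p$.

Consequently, $\varphi$ is almost surely finite, and $\varphi(z)\ne z$ with probability less than $\delta$. The
ergodic theorem gives~(c). By the triangle inequality, $|\varphi_i(z)-\varphi_i(z')|\le2\cost(z,z')$. This
gives~(a) and~(b).

\subsection{The proof of Lemma~\ref{l-worm}}

(a) We may assume that $\delta$ is small. Let $v=w'-w$ and $|v|>\delta$. Fix a colour $j$, and let $z$ be a point
of $W_j$ that maximizes $v\cdot z$. As $W_j$ is a finite union of convex polytopes, $W_j\cap B(z,\delta/2)$
contains a ball of radius $c\delta$, where $c>0$ depends only on $W_j$. The translate of this ball by $v$ misses
$W_j$.

By (F1), if $R$ is large, then every ball of radius $R$ contains a point $\gamma+a_j$ with $\gamma^*+w$ in that
small ball. This coloured point belongs to $X_w$. By injectivity, it does not belong to $X_{w'}$.

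(b) Choose a colour $j$, a point $z\in\partial W_j$ and $\eta>0$ such that, inside $B(z,\eta)$, the window $W_j$ is
one side of a facet hyperplane $H$ with normal $n^*$. By~(a), for large $R$ we have $|w_i-w_{i+1}|\le\eta/4$ for
all $i$.

Suppose that $|n^*\cdot(w_0-w_q)|>\delta$. By (F1), for large $R$ there is $\gamma_0\in B(x_0,R/3)$ such that
$\gamma_0^*+w_0$ and $\gamma_0^*+w_q$ lie on opposite sides of $H$. Then for some $i$ the points $\gamma_0^*+w_i$
and $\gamma_0^*+w_{i+1}$ lie on opposite sides, and both are within $\eta/4$ of $H$. Since $n\cdot x_i=n\cdot x_0$,
the hyperplane $n\cdot x=n\cdot\gamma_0$ passes within $R/3$ of $x_i$.

Let $\Gamma_n=\{\gamma\in\Gamma\mid n\cdot\gamma=0\}$. As $n\in K^k$, the pairs $(\gamma,\gamma^*)$ with
$\gamma\in\Gamma_n$ form a lattice in $n^\perp\times(n^*)^\perp$, whose second components are dense. Apply (F1) to
this lattice. For large $R$, we find $\gamma\in\gamma_0+\Gamma_n$ such that
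$$
\gamma+a_j\in B(x_i,R),\qquad|\gamma^*+w_i-z|\le\eta/2.
$$
Since $n^*\cdot\gamma^*=n^*\cdot\gamma_0^*$, the points $\gamma^*+w_i$ and $\gamma^*+w_{i+1}$ lie on opposite sides of
$H$. Both belong to $B(z,\eta)$, so exactly one of them is in $W_j$. Thus $X_{w_i}$ and $X_{w_{i+1}}$ differ on
$B(x_i,R)$, a contradiction.

\subsection{The proof of Lemma~\ref{l-noise}}

Let $N^+$ be the closed $R'$-neighbourhood of $N$. Let $\Omega$ be the complement of the union of the convex hulls of
the connected components of $N^+$. Let $\Omega'$ be the set of $x$ with $B(x,1)\subset\Omega$.

A \emph{chain} is a sequence of distinct faulty cells in which consecutive cells are at distance at most $2R'$. The
expected number of chains of length $q$ that start at a given cell is at most $(D\eps)^q$, where $D$ depends only on
$R'$ and $d$. So, for small $\eps$, all components of $N^+$ are almost surely bounded.

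If $x\notin\Omega'$, then for some $q\ge1$ a chain of length $q$ starts within distance $D'q$ of $x$, where $D'$ also
depends only on $R'$ and $d$. Indeed, take a longest chain in the component responsible for $x$. Hence
$$
\Pr[x\notin\Omega']\le\sum_{q\ge1}(2D'q+2)^d(D\eps)^q.
$$
Choose $\eps$ so that this sum is less than both $\delta$ and $2^{-d-1}$. Item~(a) follows from the ergodic theorem.

(b) We use the following classical fact: if a closed subset of a plane separates two points, then so does one of its
connected components. Suppose that $N^+$ separates two points of $\Omega$ in a plane $\Pi$. Then a compact component of
$N^+\cap\Pi$ separates them. One of the two points lies in a bounded complementary domain of this component, and hence
in its convex hull. This contradicts the definition of $\Omega$.

(c) First fix $n$ and rational $s,u_1,\dots,u_{2^d}$. Take a sequence of points $x$ that tends to infinity in the
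hyperplane $n\cdot x=s$. For each of them, with probability at least $1/2$ all $x+u_i$ belong to $\Omega'$. So, with
probability at least $1/2$, this happens for infinitely many points of the sequence.

When all components are bounded, changing finitely many cells changes $\Omega'$ only in a bounded region. By
Kolmogorov's zero-one law, the last probability therefore equals 1. There are countably many choices of rational data.
For arbitrary $s$ and $u_i$, take rational approximations and use the margin between $\Omega'$ and $\Omega$.

\subsection{The proof of Lemma~\ref{l-hyers}}

We first reduce to the case $m=2$. If $m\ge3$, then $F=\nabla_{h_1}\cdots\nabla_{h_{m-2}}f$ is a bounded function. For
all $s$, $h$ and integers $i$,
$$
|\nabla_hF(s+ih)-\nabla_hF(s)|=|\nabla_{ih}\nabla_hF(s)|\le\eta.
$$
The average of $\nabla_hF(s+ih)$ over $0\le i<q$ equals $(F(s+qh)-F(s))/q$, which tends to zero as $q\to\infty$. Hence
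$|\nabla_hF(s)|\le\eta$, and the hypothesis holds with $m-1$ in place of $m$.

For $m=2$, the function $f_0=f-f(0)$ satisfies $|f_0(s+s')-f_0(s)-f_0(s')|\le\eta$. By Hyers' theorem~\cite{hyers}, such
a function is within $\eta$ of an additive function, namely $\lim_{i\to\infty}2^{-i}f_0(2^is)$. This additive function
is bounded on $[0,1]$, and therefore it is linear.

\end{document}
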